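\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{The Online Embedding Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that independent uniform random numbers arrive one at a time and that we must select, without revising any decision, a subsequence in the same relative order as a given permutation $\pi\in S_k$. Let $\beta(\pi)$ be the smallest possible expected time for this task. Altschuler, Dubroff, and Tikhomirov recently asked whether $\beta(\pi)$ is a sharp threshold for success. We show that it is, for every $\pi$, with sub-Gaussian tails and a window of order exactly $k^{3/2}$. The threshold is asymptotically the same when the numbers are the entries of a random permutation. We also prove their conjecture that $214365\cdots$ minimizes $\beta$ in every length. In particular, the smallest threshold is $(0.4883\ldots+o(1))k^2$.
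\end{abstract}

\maketitle

\section{Introduction}

Write $S_k$ for the set of permutations of $\{1,\ldots,k\}$. A \emph{copy} of a pattern $\pi\in S_k$ in a sequence of real numbers is a subsequence whose terms are in the same relative order as the entries of $\pi$. Suppose that a random sequence $X_1,X_2,\ldots$, called the \emph{host}, is revealed one term at a time. An \emph{online algorithm} for $\pi$ irrevocably selects or discards each term as it appears, possibly using private randomness, and it makes at most $k$ selections. Its \emph{embedding time} $T$ is the time of the $k$-th selection if the selected terms form a copy of $\pi$, and $T=\infty$ otherwise. For example, an algorithm for $2413$ that has selected $0.3$ and $0.8$ still needs a term below $0.3$, followed by a term between $0.3$ and $0.8$.

Unless we say otherwise, the host is a \emph{stream} of independent uniform elements of $[0,1]$. Let $\beta(\pi)$ be the infimum of $\EE[T]$ over all online algorithms for $\pi$, and let $p_\pi(n)$ be the supremum of $\PP[T\leq n]$.

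The case of increasing patterns has a long history. Samuels and Steele \cite{SS} showed that an optimal algorithm selects about $\sqrt{2n}$ increasing terms from a stream of length $n$, and central limit theorems appear in \cite{ANS,BD}. Arlotto, Mossel, and Steele \cite{AMS} proved that $\beta(12\cdots k)\sim k^2/2$. Recently, Altschuler, Dubroff, and Tikhomirov \cite{ADT} began the study of arbitrary patterns. They found a recurrence for $\beta(\pi)$, which always has order $k^2$, and they proved that the embedding time of their optimal algorithm has variance $O(k^3)$.

These results leave room for an algorithm that takes risks, finishing far ahead of time $\beta(\pi)$ with constant probability at the price of a large expectation. The bound in \cite{ADT} for arbitrary algorithms is $\PP[T\leq(1-\delta)\beta(\pi)]\leq 1-\delta$. The first open problem of that paper asks whether there are sequences $\delta_k,\delta_k'\to0$ such that
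\begin{equation}\label{eq:question}
\PP[T<(1-\delta_k)\beta(\pi)]<\delta_k'
\end{equation}
for every $\pi\in S_k$ and every algorithm; the question was left open even for almost all $\pi$. Our main result gives an affirmative answer.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\pi\in S_k$, write $\beta=\beta(\pi)$, and let $n$ be a positive integer. Then
\begin{align*}
p_\pi(n)&\leq\exp\left(-\frac{(\sqrt\beta-\sqrt n)^2}{4k}\right)&&\text{if }n\leq\beta,\\
1-p_\pi(n)&\leq\exp\left(-\frac{(\sqrt n-\sqrt\beta)^2}{10k}\right)&&\text{if }n\geq\beta.
\end{align*}
In particular, every online algorithm satisfies $\PP[T\leq(1-\delta)\beta]\leq e^{-\delta^2k/33}$ for all $\delta\in(0,1)$.
\end{theorem}

Thus, \eqref{eq:question} holds for every sequence $\delta_k\to0$ with $\delta_k\sqrt k\to\infty$, and $p_\pi(n)$ passes from nearly $0$ to nearly $1$ in a window of length $O(k^{3/2})$. Proposition~\ref{prop:window} shows that no pattern has a window of smaller order.

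One can also take the host to be a uniformly random permutation in $S_n$, whose entries are revealed from left to right. Let $\widehat p_\pi(n)$ be the best probability of success in this model. An algorithm now knows which values are still to come, and it is shown in \cite{ADT} that $n=(1+o(1))\beta(\pi)$ suffices for success with probability $1/2$. We prove that this knowledge does not change the threshold to first order. For increasing patterns, the corresponding statement about expected length is due to Gnedin \cite{Gnedin}.

\begin{theorem}\label{thm:finite}
There is a constant $C$ such that the following holds for all sufficiently large $k$ and all $\pi\in S_k$. If $n\leq\beta(\pi)-Ck^{3/2}\log k$, then $\widehat p_\pi(n)\leq1/k$. If $n\geq\beta(\pi)+Ck^{3/2}\log k$, then $\widehat p_\pi(n)\geq1-1/k$.
\end{theorem}

Finally, we determine how early the threshold can occur. Let
\[\Alt_{2m}=2\,1\,4\,3\cdots(2m)(2m-1),\]
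and let $\Alt_{2m+1}$ be obtained by appending $2m+1$. On the basis of numerical evidence, the authors of \cite{ADT} made a three-part conjecture about these patterns, all of which is contained in the next theorem. They proved that $\min_{\pi\in S_k}\beta(\pi)/k^2$ has a limit in $[1/4,\,0.48867]$.

\begin{theorem}\label{thm:alt}
For every $k$ and every $\pi\in S_k$, we have $\beta(\pi)\geq\beta(\Alt_k)\geq c_{\mathrm{alt}}k^2$, where
\[c_{\mathrm{alt}}=\min_{0<x<1}\frac{(1+x)(1-\log x)}{8(1-x)}=0.4883\ldots.\]
Moreover, $\beta(\Alt_k)/k^2\to c_{\mathrm{alt}}$ as $k\to\infty$.
\end{theorem}

Our strategy comes from the work of Alon, Defant, and Kravitz \cite{ADK} on the runsort permuton. They cut long runs into short pieces so that one change in the input has only a small effect. A martingale inequality then reduces their problem to expectations, which they analyze with a recurrence. In our setting, the large effects come from short gaps between selected values. Unlike long runs, short gaps cannot be dismissed as unlikely, because an algorithm can create them on purpose. We therefore lengthen every gap artificially, in proportion to the number of entries that remain to be placed in it. Each selection uses up one unit of this padding, and this loss exactly suffices to pay for the variance of the step.

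Section~\ref{sec:recurrence} rewrites the recurrence of \cite{ADT} in a convenient form. In Section~\ref{sec:concentration}, we prove the martingale estimates for a general class of hosts, and in Section~\ref{sec:finite}, we show that this class includes random permutations. Section~\ref{sec:alt} compares the expectations for different patterns; it uses a short table of numerical values. We deduce the three theorems in Section~\ref{sec:proofs} and mention some remaining questions in Section~\ref{sec:further}.

\subsection{Notation}
We write $|\rho|$ for the length of a pattern $\rho$, write $|I|$ for the length of an interval $I$, and put $x_+=\max\{x,0\}$. If $\rho$ is nonempty, then $\rho^-$ and $\rho^+$ are the patterns formed by the entries smaller and larger, respectively, than its first entry. We set $\beta(\varnothing)=0$. Logarithms are natural.

\section{The Recurrence}\label{sec:recurrence}

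We rely on the following result.

\begin{proposition}[{\cite[Section 1.1]{ADT}}]\label{prop:ADT}
For every nonempty pattern $\rho$,
\[\beta(\rho)=\min_{0\leq a<a'\leq1}\frac1{a'-a}\left(1+\int_a^{a'}\left(\frac{\beta(\rho^-)}x+\frac{\beta(\rho^+)}{1-x}\right)dx\right).\]
\end{proposition}

For $P\geq0$ and $h>0$, define
\[A(P,h)=\int_0^h\frac{4t^2}{\sqrt{P^2+t^2}}\,dt=2h\sqrt{P^2+h^2}-2P^2\arsinh(h/P),\]
where the last term is omitted if $P=0$. Given $P,Q\geq0$, let $h=h(P,Q)$ be the unique positive solution of
\begin{equation}\label{eq:h}
A(P,h)+A(Q,h)=1,
\end{equation}
and put
\[\overline P=\sqrt{P^2+h^2},\qquad\overline Q=\sqrt{Q^2+h^2},\qquad\Phi(P,Q)=\overline P+\overline Q.\]
A change of variables gives $A(P,h)=\int_P^{\overline P}4\sqrt{s^2-P^2}\,ds\geq2(\overline P-P)^2$. Together with \eqref{eq:h} and the Cauchy--Schwarz inequality, this shows that
\begin{equation}\label{eq:sandwich}
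P+Q\leq\Phi(P,Q)\leq P+Q+1.
\end{equation}

The integral identity in the next lemma, and the bound \eqref{eq:sandwich} on $\sqrt\beta$, also appear in \cite{ADT}. We derive them along with the formula in terms of $\Phi$, which we need in Section~\ref{sec:alt}. For $u,w>0$, let
\[c_\rho(u,w)=\frac{\beta(\rho^-)}u+\frac{\beta(\rho^+)}w.\]

\begin{lemma}\label{lem:gain}
Let $\rho$ be a nonempty pattern. Then
\[\sqrt{\beta(\rho)}=\Phi\left(\sqrt{\beta(\rho^-)},\sqrt{\beta(\rho^+)}\right).\]
For every $D>0$, the function $g_D(u)=\beta(\rho)/D-c_\rho(u,D-u)$ on $(0,D)$ satisfies
\[\int_0^Dg_D(u)_+\,du=1\qquad\text{and}\qquad g_D(u)\leq\frac{2\sqrt{\beta(\rho)}}D.\]
\end{lemma}

\begin{proof}
Let $P=\sqrt{\beta(\rho^-)}$, $Q=\sqrt{\beta(\rho^+)}$, and $R=\Phi(P,Q)$. Put $a=(\overline P-h)/R$ and $a'=(\overline P+h)/R$, so that $1-a=(\overline Q+h)/R$ and $1-a'=(\overline Q-h)/R$. We have
\[x(1-x)\bigl(R^2-c_\rho(x,1-x)\bigr)=R^2(x-a)(a'-x),\]
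since these two quadratics have the same leading coefficient and agree at $0$ and $1$. Hence, $R^2-c_\rho(x,1-x)$ is positive exactly on $(a,a')$, and its integral over this interval is $A(P,h)+A(Q,h)=1$. Its integral over any other subinterval of $[0,1]$ is at most $1$, so Proposition~\ref{prop:ADT} gives $\beta(\rho)=R^2$.

Rescaling by $D$ proves the integral identity. Finally, $c_\rho(u,D-u)\geq(P+Q)^2/D$ by the Cauchy--Schwarz inequality, and $R^2-(P+Q)^2\leq2R$ by \eqref{eq:sandwich}.
\end{proof}

By induction, \eqref{eq:sandwich} also gives $\beta(\rho)\leq|\rho|^2$.

\section{Concentration of the Embedding Time}\label{sec:concentration}

Fix $\pi\in S_k$ and a host with values in $(0,1)$. We may assume that an algorithm only makes selections that are consistent with $\pi$. The selected values cut $(0,1)$ into open intervals, which we call \emph{gaps}. Each remaining entry of $\pi$ must go in a specific gap; let $\rho_I$ be the pattern formed by those that must go in $I$. The gap for the next entry is \emph{active}. A selection in the active gap $I$ splits it into two gaps, with patterns $\rho_I^-$ and $\rho_I^+$.

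For a real number $\kappa$, define the \emph{padded potential}
\[V^{(\kappa)}=\sum_{I:\,\rho_I\neq\varnothing}\frac{\beta(\rho_I)}{|I|+\kappa|\rho_I|},\]
provided that the denominators are positive. It starts at $\beta(\pi)/(1+\kappa k)$ and vanishes once the copy of $\pi$ is complete. The potential $V^{(0)}$ was used in \cite{ADT}, but its jumps can be arbitrarily large. We use positive $\kappa$ to bound all algorithms and negative $\kappa$ to design a cautious one. The next lemma describes the effect of one selection.

\begin{lemma}\label{lem:step}
Let $\rho$ be a nonempty pattern, let $\theta,D,D'>0$, and define
\[\Gamma(u)=\frac{\beta(\rho)}D-c_\rho(u,D'-u)\qquad(0<u<D').\]
\begin{enumerate}
\item[(a)] If $D'=D-4\theta$ and $D\geq4\theta|\rho|$, then $\int_0^{D'}(e^{\theta\Gamma(u)}-1)_+\,du\leq\theta$.
\item[(b)] If $D'=D+10\theta$, then $\int_0^{D'}(1-e^{-\theta\Gamma(u)})_+\,du\geq\theta$.
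\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta(\rho)$ and $g=g_{D'}$.

We begin with (a). If $|\rho|=1$, then $\Gamma=1/D$, and the integral is
\[D'(e^{\theta/D}-1)\leq\theta D'/(D-\theta)\leq\theta.\]
If $|\rho|\geq2$, then $D'\geq D/2$. We have $\Gamma=g-4\theta\beta/(DD')$, so the integrand vanishes where $g\leq0$. Where $g>0$, Lemma~\ref{lem:gain} gives $g^2/2\leq2\beta/D'^2\leq4\beta/(DD')$, and hence
\[\theta\Gamma\leq\theta g-(\theta g)^2/2\leq\log(1+\theta g).\]
The integrand is therefore at most $\theta g_+$, whose integral is $\theta$.

In (b), we have $\Gamma=g+10\theta\beta/(DD')$. Suppose first that $D'\geq4\theta\sqrt\beta$. Where $g>0$, we have $\theta g\leq1/2$ and $g^2\leq4\beta/D'^2\leq10\beta/(DD')$, so
\[\theta\Gamma\geq\theta g+(\theta g)^2\geq-\log(1-\theta g).\]
The integrand is at least $\theta g_+$, as required.

Now suppose that $D'<4\theta\sqrt\beta$. Put $D''=D+5\theta$, and choose $u_0\in(0,D'')$ with $g_{D''}(u_0)>0$. For $u\in[u_0,u_0+5\theta]$, we have $c_\rho(u,D'-u)\leq c_\rho(u_0,D''-u_0)\leq\beta/D''$, so
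\[\theta\Gamma(u)\geq\frac{5\theta^2\beta}{DD''}\geq\frac{5\theta^2\beta}{D'^2}>\frac5{16}.\]
The integral is thus at least $5\theta(1-e^{-5/16})>\theta$.
\end{proof}

The padding can also absorb small irregularities in the host. Let $\mathcal F_t$ be the $\sigma$-field generated by $X_1,\ldots,X_t$ and the private randomness of the algorithm. Fix nonnegative numbers $\delta,\varepsilon_0,\ldots,\varepsilon_{n-1}$. Say that time $t$ is \emph{regular} if every interval $J\subseteq(0,1)$ satisfies
\[(1-\varepsilon_t)_+(|J|-\delta)\leq\PP[X_{t+1}\in J\mid\mathcal F_t]\leq(1+\varepsilon_t)(|J|+\delta).\]
Let $\mathcal B$ be the event that some time $t<n$ is not regular, and let $E=\varepsilon_0+\cdots+\varepsilon_{n-1}$. For a stream, we can take $\delta=E=\PP[\mathcal B]=0$.

\begin{proposition}\label{prop:concentration}
Let $\theta>0$.
\begin{enumerate}
\item[(a)] If $\kappa=\delta+4\theta$, then every online algorithm for $\pi$ satisfies
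\[\PP[T\leq n]\leq\PP[\mathcal B]+\exp\left(\theta(n+E)-\frac{\theta\beta(\pi)}{1+\kappa k}\right).\]
\item[(b)] If $\kappa=\delta+10\theta<1/k$, then some online algorithm for $\pi$ satisfies
\[\PP[T>n]\leq\PP[\mathcal B]+\exp\left(\frac{\theta\beta(\pi)}{1-\kappa k}-\theta(n-E)\right).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R_t$ be the event that the times $0,\ldots,t-1$ are regular; note that $\mathcal R_{t+1}\in\mathcal F_t$. In both parts, we consider a regular time $t<T$ at which the active gap has length $d$ and pattern $\rho$. We identify a point of this gap with its distance $v$ from the left endpoint.

For (a), let $V_t$ be the value of $V^{(\kappa)}$ at time $t$. Put $D=d+\kappa|\rho|$ and $D'=D-4\theta$. Selecting $v$ lowers the potential by
\[\Delta(v)=\frac{\beta(\rho)}D-c_\rho(u,w),\qquad\text{where }u=v+\kappa|\rho^-|\text{ and }w=d-v+\kappa|\rho^+|.\]
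The function $\Delta$ is concave, so $J_y=\{v:\Delta(v)>y\}$ is an interval for each $y$. Since $u+w=D'-\delta$, the function $\Gamma$ of Lemma~\ref{lem:step} is at least $\Delta(v)$ throughout $[u,u+\delta]$. It follows that $|J_y|+\delta\leq|\{\Gamma>y\}|$ whenever $J_y$ is nonempty. Whatever the algorithm decides, we obtain
\begin{align*}
\EE[e^{\theta(V_t-V_{t+1})}\mid\mathcal F_t]&\leq1+\int_0^\infty\theta e^{\theta y}\,\PP[X_{t+1}\in J_y\mid\mathcal F_t]\,dy\\
&\leq1+(1+\varepsilon_t)\int_0^{D'}(e^{\theta\Gamma(u)}-1)_+\,du\leq e^{\theta(1+\varepsilon_t)}.
\end{align*}
The resulting bound is trivial when $t\geq T$. Hence,
\[\mathbf 1_{\mathcal R_t}\exp\Bigl(-\theta V_t-\theta\sum_{s<t}(1+\varepsilon_s)\Bigr)\]
is a supermartingale. Part (a) follows because $V_n=0$ when $T\leq n$.

For (b), let $V_t$ be the value of $V^{(-\kappa)}$ at time $t$; our algorithm will keep its denominators positive. Put $D=d-\kappa|\rho|$ and $D'=D+10\theta$. For $\kappa|\rho^-|<v<d-\kappa|\rho^+|$, define $\Delta(v)$ by the same formula as before, but with $u=v-\kappa|\rho^-|$ and $w=d-v-\kappa|\rho^+|$. The algorithm selects $v$ if and only if it lies in this range and $\Delta(v)>0$.

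This time, $u+w=D'+\delta$, and $u$ ranges over all of $(0,D'+\delta)$. For $u'\in(0,D')$, we have $\Delta(v)\geq\Gamma(u')$ whenever $u\in[u',u'+\delta]$. Thus, $|J_y|-\delta\geq|\{\Gamma>y\}|$ whenever the latter set is nonempty, and
\begin{align*}
\EE[e^{\theta(V_{t+1}-V_t)}\mid\mathcal F_t]&=1-\int_0^\infty\theta e^{-\theta y}\,\PP[X_{t+1}\in J_y\mid\mathcal F_t]\,dy\\
&\leq1-(1-\varepsilon_t)_+\int_0^{D'}(1-e^{-\theta\Gamma(u)})_+\,du\leq e^{-\theta(1-\varepsilon_t)}.
\end{align*}
Consequently,
\[\mathbf 1_{\mathcal R_t\cap\{T>t\}}\exp\Bigl(\theta V_t+\theta\sum_{s<t}(1-\varepsilon_s)\Bigr)\]
is a supermartingale. Part (b) follows because $V_n\geq0$.
\end{proof}

We close this section with a bound in the opposite direction for streams.

\begin{proposition}\label{prop:window}
If $\pi\in S_k$ and $m,n$ are integers with $1\leq m\leq n/4$, then
\[p_\pi(n)-p_\pi(n-m)\leq\frac{3m\sqrt k}n+\frac{8k}n+\frac6m.\]
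\end{proposition}

\begin{proof}
Consider an algorithm that succeeds by time $n$ with probability $p$. By fixing its private randomness, we may restrict attention to deterministic algorithms. Let $a_t$ be the measure of the set of values that it would select at time $t$, given the past. Then $\EE[\sum_ta_t]\leq k$. Call $t$ \emph{eligible} if $a_t\leq1/2$. Let $\mathcal E$ be the event that $T\leq n$ and at least $3n/4$ of the times $1,\ldots,n$ are eligible. Markov's inequality gives $\PP[\mathcal E]\geq p-8k/n$.

Put $\varepsilon=2m/n$, and run the algorithm on the following simulated input. At each eligible time, toss a coin with heads probability $\varepsilon$. On heads, supply a uniformly random value from the set that the algorithm would discard, without reading the stream. In every other case, supply the next term of the stream. All selected values then come from the stream.

At an eligible time, the simulated value has conditional density $q$ equal to $1-\varepsilon$ on the selection set and $1+\varepsilon a_t/(1-a_t)$ elsewhere. The relative entropy of the uniform law with respect to this law is at most $\int(1-q)^2/q\leq3\varepsilon^2a_t$. By the chain rule and Pinsker's inequality, the first $n$ simulated values are within total variation distance $\varepsilon\sqrt{3k/2}\leq3m\sqrt k/n$ of a stream.

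By Chebyshev's inequality, the first $\lceil3n/4\rceil$ coins include at least $m$ heads with probability at least $1-6/m$. If this happens and the simulated input satisfies $\mathcal E$, then we have found a copy of $\pi$ after reading at most $n-m$ terms. Taking the supremum over algorithms completes the proof.
\end{proof}

In particular, when $n$ has order $k^2$, the function $p_\pi$ changes by only $o(1)$ over any window of length $o(k^{3/2})$.

\section{The Finite Host}\label{sec:finite}

To apply Proposition~\ref{prop:concentration} to a random permutation, we need the unrevealed values to be well distributed in all intervals and at all times simultaneously.

\begin{lemma}\label{lem:regular}
Let $\sigma\in S_n$ be uniformly random, where $n\geq2$, and let $X_t=(\sigma_t-1/2)/n$. Given $\eta>0$, put
\[\delta=\eta+\frac1n\qquad\text{and}\qquad\varepsilon_t=\frac{10\log n}{\eta(n-t)}.\]
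Then $\PP[\mathcal B]\leq2n^{-2}$ and $E\leq10(1+\log n)^2/\eta$.
\end{lemma}

\begin{proof}
Fix $t<n$ and an interval $J$. Let $x$ be the proportion of the $n$ possible values that lie in $J$, so that $x$ differs from $|J|$ by at most $1/n$. Put $Y=\PP[X_{t+1}\in J\mid\mathcal F_t]$ and $\ell=5\log n/(n-t)=\varepsilon_t\eta/2$. The variable $(n-t)Y$ is hypergeometric with mean $\mu=(n-t)x$. Its upper and lower tails at distance $z$ from the mean have probabilities at most $\exp(-z^2/(2\mu+2z/3))$ and $\exp(-z^2/(2\mu))$, respectively \cite[Theorems 2.1 and 2.10]{JLR}. Therefore,
\[x-\sqrt{2x\ell}\leq Y\leq x+\sqrt{2x\ell}+\ell\]
with probability at least $1-2n^{-5}$. Only $n^3$ pairs of a time and a set of consecutive values need to be considered, so these inequalities hold simultaneously with probability at least $1-2n^{-2}$.

Assume that they do. Since $\sqrt{2x\ell}\leq(\varepsilon_tx+\eta)/2$, we have
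\[Y\leq(1+\varepsilon_t)(x+\eta)\qquad\text{and}\qquad Y\geq(1-\varepsilon_t/2)x-\eta/2.\]
When $\varepsilon_t<1$ and $x>\eta$, the last expression is at least $(1-\varepsilon_t)(x-\eta)$. Thus, $Y\geq(1-\varepsilon_t)_+(x-\eta)$ in all cases, and every time is regular. The bound on $E$ follows by summing the harmonic series.
\end{proof}

\section{The Fastest Pattern}\label{sec:alt}

We now compare the values of $\beta$. Define
\[f_0(x)=\Phi(x,0),\qquad f_1(x)=\Phi(x,1),\qquad s_k=\sqrt{\beta(\Alt_k)}.\]
Since $\Alt_{k+2}^-=1$ and $\Alt_{k+2}^+=\Alt_k$, Lemma~\ref{lem:gain} gives
\[s_0=0,\qquad s_1=1,\qquad s_{k+2}=f_1(s_k).\]
Our goal is to prove that $\Phi(s_i,s_j)\geq s_{i+j+1}$ for all $i,j\geq0$. We will use an exchange inequality when $i,j\geq2$ and a separate argument when one of the indices is $0$.

The base cases come from Table~\ref{tab}. Each entry can be checked by direct substitution, since the left-hand side of \eqref{eq:h} and the expression $\overline P+\overline Q$ are both increasing in $h$.

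\begin{table}[ht]
\centering
\begin{tabular}{ccc|ccc}
$(P,Q)$&$h$&$\Phi(P,Q)$&$(P,Q)$&$h$&$\Phi(P,Q)$\\\hline
$(0,1)$&$0.6050$&$s_2=1.7738$&$(s_2,0)$&$0.6374$&$2.5221$\\
$(1,1)$&$0.7562$&$s_3=2.5075$&$(s_3,0)$&$0.6536$&$3.2449$\\
$(s_2,1)$&$0.8156$&$s_4=3.2427$&$(s_4,0)$&$0.6638$&$3.9738$\\
$(s_3,1)$&$0.8486$&$s_5=3.9587$&$(s_5,0)$&$0.6706$&$4.6857$\\
$(s_4,1)$&$0.8704$&$s_6=4.6833$&$(s_2,s_2)$&$0.8934$&$3.9721$\\
$(s_5,1)$&$0.8855$&$s_7=5.3923$&$(s_3,s_2)$&$0.9391$&$4.6846$\\
&&&$(s_3,s_3)$&$0.9943$&$5.3949$
\end{tabular}
\medskip
\caption{Values of $h$ and $\Phi$, each correct to within $10^{-4}$.}\label{tab}
\end{table}

We first compute some partial derivatives, which we denote by subscripts. For $P>0$, put $\alpha=\arsinh(h/P)$, and for $Q>0$, put $\gamma=\arsinh(h/Q)$. Let $L(x)=\coth x-1/x$ be the derivative of $\log(\sinh x/x)$. Comparing Taylor coefficients gives $\sinh^3x\geq x^3\cosh x$ for $x>0$, which says that $L$ is concave there. Since $L(x)\sim x/3$ as $x\to0$, we obtain
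\begin{equation}\label{eq:L}
0<L'(x)\leq L(x)/x\leq1/3\qquad(x>0).
\end{equation}
For $P,Q>0$, define $M(P,Q)=\Phi(P,Q)L(\alpha)L(\gamma)$.

\begin{lemma}\label{lem:derivatives}
For $P>0$, we have $h_P>0$ and $\Phi_P=\alpha/\sinh\alpha$. If also $Q>0$, then
\[(\log\Phi_Q)_P=-M\Phi_P/\Phi^2.\]
On $[1,\infty)^2$, the function $M$ is nonincreasing in each variable.
\end{lemma}

\begin{proof}
The partial derivatives of $A(P,h)$ with respect to $h$ and $P$ are $4h^2/\overline P$ and $-4P(\alpha-\tanh\alpha)$. Differentiating \eqref{eq:h} therefore gives
\[h_P=\frac{\overline Q}\Phi\cdot\frac{\alpha L(\alpha)}{\sinh\alpha}\qquad\text{and}\qquad\Phi_P=\frac P{\overline P}+\frac{h\Phi}{\overline P\,\overline Q}h_P=\frac\alpha{\sinh\alpha}.\]
By symmetry, $\Phi_Q=\gamma/\sinh\gamma$. The formula for $(\log\Phi_Q)_P$ follows from $\gamma_P=h_P/\overline Q$.

Let $P,Q\geq1$, and put $r=\overline Q/\overline P=\tanh\alpha/\tanh\gamma$. Using $\alpha_P=(h_P-h/P)/\overline P$, we find that
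\[\frac\Phi{\Phi_P}(\log M)_P=1+L(\alpha)\frac{L'(\gamma)}{L(\gamma)}+rL'(\alpha)-(1+r)\frac{L'(\alpha)\sinh^2\alpha}{\alpha L(\alpha)}.\]
Since $P^2(\sinh2\alpha-2\alpha)=A(P,h)\leq1$, we have $\alpha<1$. Hence, $\tanh\alpha\geq\alpha/2$ and $r\geq\alpha/(2\gamma)$. By \eqref{eq:L}, the second term on the right is at most $\alpha/(3\gamma)\leq2r/3$, and the third is at most $r/3$. The last fraction is at least $1$ because
\[L'(\alpha)\sinh^2\alpha=\frac{\sinh^2\alpha-\alpha^2}{\alpha^2}\geq\frac{\alpha^2}3\geq\alpha L(\alpha).\]
Thus, $M_P\leq0$, and symmetry gives $M_Q\leq0$.
\end{proof}

Let $\gamma_*=0.864558\ldots$ be the positive solution of $\sinh2\gamma_*-2\gamma_*=1$, and put
\[h_*=\sinh\gamma_*,\qquad\tau=\cosh\gamma_*\approx1.397598,\qquad b=h_*^2/6\approx0.158880.\]
Note that $A(1,h_*)=1$.

\begin{lemma}\label{lem:estimates}
For $x\geq1$, we have
\begin{equation}\label{eq:f1}
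\tau\leq f_1(x)-x\leq\tau+\frac bx\qquad\text{and}\qquad\frac{b(1-0.43x^{-2})}{(x+\tau/3)^2}\leq1-f_1'(x)\leq\frac b{x^2}.
\end{equation}
For $x\geq3$, we have
\begin{equation}\label{eq:f0}
f_0(x)-x\geq\frac1{\sqrt2}\qquad\text{and}\qquad1-f_0'(x)\leq\frac1{12(x+0.2)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\in\{0,1\}$, write $h=h(x,i)$ and $z=h/x$. Lemma~\ref{lem:derivatives} says that $f_i'(x)=\arsinh(z)/z<1$, so
\begin{equation}\label{eq:taylor}
\frac{z^2}6(1-0.45z^2)\leq1-f_i'(x)\leq\frac{z^2}6.
\end{equation}
We will also use the bounds $4h^3/(3\sqrt{x^2+h^2})\leq A(x,h)\leq4h^3/(3x)$.

Suppose that $i=1$. As $x\to\infty$, the quantity $h$ increases to $h_*$, and $f_1(x)-x\to\tau$. We get $0<1-f_1'(x)\leq b/x^2$, and integration gives the first part of \eqref{eq:f1}. By the convexity of $A(1,\cdot)$,
\[\frac{4h^3}{3x}\geq A(x,h)=A(1,h_*)-A(1,h)\geq\frac{4h^2}\tau(h_*-h).\]
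Hence, $h_*/(x+\tau/3)\leq z\leq h_*/x$. Since $0.45h_*^2<0.43$, the remaining inequality in \eqref{eq:f1} follows from \eqref{eq:taylor}.

Suppose that $i=0$, so that $2h^2+A(x,h)=1$. Then $f_0(x)-x$ decreases to $1/\sqrt2$. For $x\geq3$, the inequality $2h^2+4h^3/9\geq1$ gives $h\geq0.65$, while $h^2\leq1/2$ gives $\sqrt{x^2+h^2}\leq1.03x$. Therefore,
\[1\geq2h^2(1+0.42/x)\geq2h^2(1+0.2/x)^2.\]
This says that $z^2\leq1/(2(x+0.2)^2)$, and \eqref{eq:taylor} completes the proof.
\end{proof}

We can now prove the exchange inequality.

\begin{lemma}\label{lem:exchange}
If $P\geq s_2$ and $Q\geq1$, then $\Phi(f_1(P),Q)\geq f_1(\Phi(P,Q))$.
\end{lemma}

\begin{proof}
Write $R=\Phi(P,Q)$, so that $R\geq s_4>3.2$. We first show that
\begin{equation}\label{eq:key}
M(P,Q)\left(\frac1R-\frac1{f_1(R)}\right)\leq1-f_1'(R).
\end{equation}
By \eqref{eq:f1}, the factor in parentheses is at most $(\tau+b/R)/(R(R+\tau))$. It therefore suffices to prove that
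\[M(P,Q)\leq\frac b\tau\,\omega(R),\qquad\text{where}\quad\omega(R)=\frac{(R^2-0.43)(R+\tau)}{(R+\tau/3)^2(R+b/\tau)}.\]
For $R\geq3.2$, the numerator of $\omega(R)$ exceeds the denominator by at least
\[0.35R^2-0.76R-0.63\geq0.05R^2,\]
and the denominator is at most $R^2(R+1.15)$. Thus, $\omega(R)\geq1+1/(20R+23)$. We have $b/\tau>0.1136$, and Table~\ref{tab} gives
\[M(s_2,1)<0.114\qquad\text{and}\qquad M(s_3,1)<0.108.\]
If $\max\{P,Q\}\geq s_3$, then Lemma~\ref{lem:derivatives} gives $M(P,Q)<0.108$, which is enough. Otherwise, $R<7$ by \eqref{eq:sandwich}, so $\omega(R)>1.006$ and $(b/\tau)\omega(R)>0.114>M(P,Q)$. This proves \eqref{eq:key}.

Now fix $P$, and let $F(Q)=\Phi(f_1(P),Q)-f_1(\Phi(P,Q))$. Since $F(1)=0$, it suffices to show that $F'(Q)\geq0$ at every $Q\geq1$ with $F(Q)\leq0$. At such a point, Lemma~\ref{lem:derivatives} and \eqref{eq:key} give
\begin{align*}
\log\frac{\Phi_Q(P,Q)}{\Phi_Q(f_1(P),Q)}&=\int_P^{f_1(P)}\frac{M(x,Q)\Phi_P(x,Q)}{\Phi(x,Q)^2}\,dx\\
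&\leq M(P,Q)\left(\frac1R-\frac1{\Phi(f_1(P),Q)}\right)\\
&\leq M(P,Q)\left(\frac1R-\frac1{f_1(R)}\right)\leq-\log f_1'(R).
\end{align*}
Hence, $F'(Q)=\Phi_Q(f_1(P),Q)-f_1'(R)\Phi_Q(P,Q)\geq0$.
\end{proof}

When $Q=0$, we use an approximate exchange inequality whose errors are summable.

\begin{lemma}\label{lem:unary}
For every $j\geq0$, we have $f_0(s_j)\geq s_{j+1}$.
\end{lemma}

\begin{proof}
For $x\geq3.2$, we have
\[f_0(f_1(x))-f_1(f_0(x))=\int_x^{f_0(x)}(1-f_1'(y))\,dy-\int_x^{f_1(x)}(1-f_0'(y))\,dy.\]
Put $W=(x+0.466)(x+1.173)$. By \eqref{eq:f1} and \eqref{eq:f0}, the first integral is at least
\[\frac{(b/\sqrt2)(1-0.43x^{-2})}{(x+\tau/3)(x+\tau/3+1/\sqrt2)}\geq\frac{0.1123-0.0483x^{-2}}W.\]
Since $f_1(x)\leq x+1.448$, the second integral is at most
\[\frac{1.448}{12(x+0.2)(x+1.648)}\leq\frac{0.1207}W.\]
For $x\geq3.2$, we have $0.0084x^2+0.0483\leq0.009W$, so
\begin{equation}\label{eq:commutator}
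f_0(f_1(x))-f_1(f_0(x))\geq-0.009x^{-2}.
\end{equation}

Let $d_j=f_0(s_j)-s_{j+1}$. We have $d_0=d_1=0$, and Table~\ref{tab} shows that $d_2,d_3>0$. For $j\geq4$, we will prove that $d_j\geq r_j$, where
\[r_j=0.0095\sum_{m\geq0}s_{j+2m}^{-2}\leq\frac{0.0095}{\tau(s_j-\tau/2)}.\]
The displayed bound follows from $s_{j+2m}\geq s_j+m\tau$ and the convexity of $x^{-2}$. It gives $r_j<0.003$ for all $j\geq4$ and $r_5<0.0021$. The table gives $d_4>0.01$ and $d_5>0.0021$, so the claim holds for $j=4,5$.

Assume that $d_j\geq r_j$. The sequence $(s_j)$ is increasing because $f_1$ is increasing, so \eqref{eq:f1} and \eqref{eq:commutator} yield
\begin{align*}
d_{j+2}&\geq f_1(s_{j+1}+d_j)-f_1(s_{j+1})-0.009s_j^{-2}\\
&\geq(1-bs_j^{-2})r_j-0.009s_j^{-2}\geq r_j-0.0095s_j^{-2}=r_{j+2}.
\end{align*}
This completes the induction.
\end{proof}

\begin{proposition}\label{prop:alt}
For all $i,j\geq0$, we have $\Phi(s_i,s_j)\geq s_{i+j+1}$.
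\end{proposition}

\begin{proof}
We induct on $i+j$, assuming by symmetry that $i\leq j$. The case $i=0$ is Lemma~\ref{lem:unary}, and equality holds when $i=1$. Table~\ref{tab} covers $2\leq i\leq j\leq3$. If $i\geq2$ and $j\geq4$, then Lemma~\ref{lem:exchange} and the induction hypothesis give
\[\Phi(s_j,s_i)=\Phi(f_1(s_{j-2}),s_i)\geq f_1(\Phi(s_{j-2},s_i))\geq f_1(s_{i+j-1})=s_{i+j+1}.\qedhere\]
\end{proof}

\section{Assembling the Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
The function $\Phi$ is increasing in both variables. Hence, Lemma~\ref{lem:gain}, Proposition~\ref{prop:alt}, and induction on $k$ give
\[\sqrt{\beta(\pi)}\geq\Phi(s_{|\pi^-|},s_{|\pi^+|})\geq s_k\]
for every $\pi\in S_k$. Since $s_1\geq\tau/2$ and $s_2\geq\tau$, the first part of \eqref{eq:f1} shows that $s_k\geq\tau k/2$ and $s_k/k\to\tau/2$.

It remains to check that $c_{\mathrm{alt}}=\tau^2/4$. The substitution $x=e^{-2y}$ turns the function in the definition of $c_{\mathrm{alt}}$ into $(1+2y)\coth(y)/8$. Its derivative has the sign of $\sinh2y-2y-1$, so its minimum occurs at $y=\gamma_*$ and equals $\sinh(2\gamma_*)\coth(\gamma_*)/8=\tau^2/4$.
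\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:concentration} to the stream. If $n<\beta$, choose $\theta$ in part (a) so that $1+4\theta k=\sqrt{\beta/n}$. If $n>\beta$, choose $\theta$ in part (b) so that $1-10\theta k=\sqrt{\beta/n}$. These choices give the two displayed inequalities, both of which are trivial if $n=\beta$. The last assertion follows from $1-\sqrt{1-\delta}\geq\delta/2$ and $\beta\geq c_{\mathrm{alt}}k^2>16k^2/33$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Recall that $c_{\mathrm{alt}}k^2\leq\beta(\pi)\leq k^2$. If $n<k^2/10$, then the expected number of copies of $\pi$ in the host is $\binom nk/k!\leq(e^2/10)^k$, and we are done. Otherwise, apply Lemma~\ref{lem:regular} and Proposition~\ref{prop:concentration} with $\eta=\theta=k^{-3/2}\log k$. For both values of $\kappa$, we have $\kappa k=O(k^{-1/2}\log k)$, so
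\[\frac{\beta(\pi)}{1\pm\kappa k}=\beta(\pi)+O(k^{3/2}\log k).\]
If $n\leq2k^2$, then $E=O(k^{3/2}\log k)$. If $n>2k^2$ and $k$ is large, then $E\leq n/4$, so $n-E\geq\beta(\pi)+k^2/2$. Thus, for a sufficiently large constant $C$, the exponent in the relevant part of Proposition~\ref{prop:concentration} is at most $-\theta k^{3/2}\log k=-(\log k)^2$. The resulting bound $2n^{-2}+e^{-(\log k)^2}$ is at most $1/k$ for large $k$.
\end{proof}

\section{Further Questions}\label{sec:further}

Proposition~\ref{prop:concentration} requires no independence. It shows that $\beta(\pi)$ is a sharp threshold for any family of hosts that satisfies $\delta=o(1/k)$, $E=o(k^2)$, and $\PP[\mathcal B]=o(1)$ when $n$ has order $k^2$. Hosts with strong local correlations, such as the sampled diffusions suggested in \cite{ADT}, would require a different potential.

We have determined the order of the window for streams, but not the shape of $p_\pi$ inside it. It is natural to ask whether that shape is Gaussian for every sequence of patterns, and whether the factor $\log k$ in Theorem~\ref{thm:finite} can be removed. We also leave open the problem from \cite{ADT} of classifying the patterns that maximize $\beta$. Exchange inequalities like Lemma~\ref{lem:exchange} may be useful there as well.

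\end{document}
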